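\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\f}{\mathscr{F}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
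\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\re}{Re}

\title[Riemannian foliations and non-compact symmetry]{Quantization of Riemannian foliations with non-compact symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that quantization commutes with reduction for a cocompact isometric Hamiltonian action of an arbitrary Lie algebra on a transversely symplectic Riemannian foliation, provided the zero level of the moment map is non-empty. The zero level may be singular. For amenable Lie algebras only the zero level has to be cocompact, and it may be empty. It follows that the Hochs--Landsman conjecture holds for connected manifolds with non-empty reduced space. An example shows that it fails without this proviso. We also obtain an orbifold formula for the basic Riemann--Roch number.
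\end{abstract}

\tableofcontents

\section{Introduction}
Let a compact Lie group $G$ act on a compact symplectic manifold $(M,\omega)$ with moment map $\mu$ and equivariant prequantum line bundle $L$. The $[Q,R]=0$ theorem says that the invariant part of the index of the Spin$_c$ Dirac operator twisted by $L$ is the Riemann--Roch number of $\mu^{-1}(0)/G$. The statement goes back to Guillemin and Sternberg \cite{GS}. It was proved by Meinrenken \cite{Mei}, and for singular quotients by Meinrenken and Sjamaar \cite{MS}; see \cite{TZ,Par} for other proofs. Compactness of $M$ was later replaced by properness of $\mu$ \cite{MaZ,Par2,HS}.

Less is known when $G$ is not compact. Hochs and Landsman \cite{HL} conjectured that the theorem holds for proper cocompact actions of unimodular groups. Mathai and Zhang \cite{MZ} proved this with $L$ replaced by a sufficiently high power, and for $L$ itself when the Lie algebra has an $\mathrm{Ad}_G$-invariant inner product. Hochs and Mathai \cite{HM} extended the asymptotic statement to certain non-cocompact actions.

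Lin, Loizides, Sjamaar and Song \cite{LLSS} carried the theorem over to foliations. They consider a complete Riemannian foliation $(M,\f)$ with a compatible transverse symplectic form and a basic prequantum line bundle $L$, on which a Lie algebra $\g$ acts by Hamiltonian transverse Killing fields. The reduced space is $M_0=\mu^{-1}(0)$, with the foliation $\f_0$ generated by $\f$ and $\g$. Their main theorem is the identity
\begin{equation}\label{e:main}
RR(M,\f,L)^\g=RR(M_0,\f_0,L_0)
\end{equation}
between indices of transverse Dirac operators. It has three hypotheses: the leaf closure space $M/\ol\f$ is compact, $\g$ has an invariant inner product, and $0$ is a regular value of $\mu$. (An extension to singular values is indicated without proof in \cite[\S5.4]{LLSS}.)

In this article $\g$ is any finite dimensional Lie algebra, possibly twisted by monodromy, and $0$ need not be a regular value. We take $M$ to be connected. A closed invariant subset is called \emph{cocompact} if the closures of the $\g\ltimes\f$-orbits in it form a compact space. Recall that $\g$ is \emph{amenable} if its quotient by the radical is a compact Lie algebra. Our main result is as follows.

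\begin{theorem}\label{t:intro}
The identity \eqref{e:main} holds in each of the following cases:
\begin{enumerate}
\item[(a)] $\g$ is amenable and $M_0$ is cocompact;
\item[(b)] $M$ is cocompact and $M_0$ is non-empty.
\end{enumerate}
\end{theorem}

If $M$ is cocompact, the left side of \eqref{e:main} is the index of the transverse Dirac operator on invariant sections. Otherwise the operator is first deformed by the Kirwan vector field, as in \cite{TZ,Bra,HM}. If $0$ is a singular value, the right side is defined by shifting the moment map on a flag bundle over $M$. Both definitions are given in Section \ref{s:qr}.

Case (a) contains the theorem of \cite{LLSS}. Neither amenability in (a) nor non-emptiness in (b) can be omitted: for $PSL_2(\bR)$ acting on the hyperbolic plane the two sides are $-1$ and $0$ (Example \ref{ex:H}). Together with case (b), this decides the Hochs--Landsman conjecture (Corollary \ref{c:HL}). Taking $\g$ to be Molino's centralizer sheaf, we obtain a formula for the basic index $RR(M,\f,L)$ as the Riemann--Roch number of a compact symplectic orbifold (Corollary \ref{c:orb}). We make no claim about non-cocompact actions of non-amenable Lie algebras.

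The proof follows the analytic method of Tian and Zhang \cite{TZ}, and like \cite{HM} it uses an inner product on $\g$ that varies from point to point. The lack of a pointwise estimate for such deformations is what led to high powers of $L$ in earlier work, cf.\ \cite[Remark 3.3]{MZ}. Sections \ref{s:back} and \ref{s:index} set up the geometry and the index theory. In Section \ref{s:loc} we prove a pointwise estimate that does not involve the derivative of the inner product, and we construct inner products on amenable Lie algebras for which it is positive. We also show there that the hypotheses of (b) force amenability. Section \ref{s:qr} contains the proof of Theorem \ref{t:intro}, and Section \ref{s:ex} the applications.

\section{Background on Riemannian foliations}\label{s:back}

\subsection{Transverse actions}
Throughout, $(M,\f)$ is a connected foliated manifold of codimension $2n$ with normal bundle $N$. It carries a closed basic $2$-form $\omega$ and a holonomy invariant complex structure $J$ on $N$, such that $g=\omega(\cdot,J\cdot)$ is the transverse part of a complete bundle-like metric. We give $N$ the Hermitian connection induced by the transverse Levi-Civita connection. Let $L$ be a foliated Hermitian line bundle with a basic connection satisfying $\frac{i}{2\pi}(\nabla^L)^2=\omega$.

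Let $\g_M\to M$ be a flat bundle of Lie algebras with fibre $\g$; in \cite{LLSS} it is $M\times\g$. An \emph{action} consists of a bundle map $a\colon\g_M\to N$ and a section $\mu$ of $\g_M^*$. We require that $a$ take local flat sections $\xi,\eta$ to transverse Killing fields, preserving brackets, and that the functions $\mu^\xi=\pair\mu\xi$ satisfy
\begin{equation}\label{e:moment}
\iota(a(\xi))\omega=-d\mu^\xi,\qquad a(\xi)\mu^\eta=\omega(a(\xi),a(\eta))=\mu^{[\xi,\eta]}.
\end{equation}
The action lifts to $L$ by Kostant's formula
\begin{equation}\label{e:Kostant}
\cL_\xi=\nabla_{a(\xi)}+2\pi i\mu^\xi .
\end{equation}
A section of a bundle built from $N$, $L$ and $\g_M$ is \emph{invariant} if it is annihilated by the Lie derivatives along $\f$ and along all flat sections of $\g_M$.

A Killing field is determined by its $1$-jet, so the flat sections with $\mu^\xi\equiv0$ form a flat bundle of ideals. They act trivially, and quotients of amenable Lie algebras are amenable. We therefore divide by these ideals and assume from now on that the action is \emph{effective}.

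\subsection{The Molino manifold}
Let $K=U(n)\times U(1)$, and let $P\to M$ be the principal $K$-bundle of unitary frames of $N$ and $L$, with its lifted foliation $\f_P$. We use the following theorem of Molino \cite[\S4.5]{Mol}, cf.\ \cite[\S4.1]{MM}: if the complete foliate vector fields span every tangent space of a connected foliated manifold, then the leaf closures are the fibres of a locally trivial fibration onto a manifold.

\begin{proposition}\label{p:molino}
The closures of the $\g\ltimes\f_P$-orbits are the fibres of an equivariant fibration $P\to W$ onto a complete Riemannian $K$-manifold. There is a bounded equivariant real bundle map $\rho\colon W\times\bC^n\to TW$ with the following properties.
\begin{enumerate}
\item[(a)] The image of $\rho$ and the $K$-orbit directions span $TW$.
\item[(b)] For a $K$-module $\mathbb V$, the invariant sections of $P\times_K\mathbb V$ are $C^\infty(W,\mathbb V)^K$, and the covariant derivative along $N$ is the derivative along $\rho$.
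\item[(c)] The bundle $\g_M$ corresponds to a subbundle $\g_W\subset W\times(\bC^n\oplus\fk)$, on which $a$ is the first projection. If $(y,\zeta)\in\g_W$ then $\rho(y)+\zeta_W=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The connections trivialize $N\f_P\simeq P\times(\bC^n\oplus\fk)$ by transverse vector fields. Lift the bundle-like metric to a complete metric on $P$ for which this frame is orthonormal. The representatives of the frame orthogonal to the leaves have constant length, so they are complete.

A flat section $\xi$ has a natural lift $\xi_P$, which commutes with the frame. If $\xi_P$ vanishes at one point it therefore vanishes identically, and then $\xi=0$ by effectiveness. Hence $\f_P$ and the $\xi_P$ span a regular foliation, for which the frame is again foliate. Molino's theorem gives $W$. The frame projects to vector fields spanning $TW$. These define $\rho$, and a metric for which $P\to W$ is a Riemannian submersion, so that $W$ is complete.

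This proves (a), and (b) holds because invariant sections are equivariant functions on $P$ that are constant on orbits. The flows of the $\xi_P$ preserve the frame and normalize $\g$. So the subspace $\{\xi_P\}\subset\bC^n\oplus\fk$, together with its bracket and the functional $\mu$, is constant along orbits and descends to $W$. It is tangent to the fibres of $P\to W$, which gives (c).
\end{proof}

We use the same symbol for an invariant object on $M$ and its counterpart on $W$. Cocompact subsets of $M$ correspond to compact invariant subsets of $W$, and $W_0$ denotes the zero set of $\mu$ in $W$. By (c), $\g_M$ has an invariant fibre metric.

\subsection{Stabilizers}
Let $\g^x$ be the kernel of $a$ at $x\in M$. For $\beta\in\g^x$, the derivative $B_\beta=\nabla a(\beta)$ is a skew-Hermitian endomorphism of $N_x$, with eigenvalues $ib_1,\dots,ib_n$ say. The Lie derivative $\cL_\beta$ acts on $N_x$ by $-B_\beta$ and on $\g$ by $\ad\beta$. Thus $\ad\beta$ is skew for every invariant metric. By Proposition \ref{p:molino}(c), it is a restriction of the action of $\beta$ on $N_x\oplus\mathfrak u(N_x)\oplus\bR$, and $\beta$ is determined by $B_\beta$ and $\mu^\beta(x)$.

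For any $\xi\in\g$, let $\nu(\xi)$ be half the sum of the absolute values of the complex eigenvalues of $\ad\xi$. For $\beta\in\g^x$ put
\[ p_x(\beta)=\sum_{b_j<0}|b_j|,\qquad e_x(\beta)=p_x(\beta)-\nu(\beta). \]
Both $p_x$ and $\nu$ are convex and positively homogeneous on $\g^x$, so $e_x$ is Lipschitz.

\begin{lemma}\label{l:slice}
On a transversal through $x_0$, trivialize $\g_M$, and let $\Sigma$ be the exponential image of a small ball in $a(\g)_{x_0}^\perp$. The orbits through $\Sigma$ fill a neighborhood of $x_0$. For $x\in\Sigma$ we have $\g^x\subset\g^{x_0}$, and
\[ \mu^\beta(x)=\mu^\beta(x_0),\qquad e_x(\beta)=e_{x_0}(\beta)\qquad(\beta\in\g^x). \]
In particular, $M_0$ has an invariant neighborhood $U_0$ on which $\mu^\beta(x)=0$ for all $\beta\in\g^x$.
\end{lemma}
\begin{proof}
In normal coordinates $\g^{x_0}$ acts linearly and is tangent to $\Sigma$. A complement of $\g^{x_0}$ in $\g$ is mapped by $a$ isomorphically onto a complement of $T\Sigma$. This gives the first two claims. If $\beta\in\g^x$, the linear vector field $a(\beta)$ vanishes on the segment from $x_0$ to $x$. Along this segment $d\mu^\beta=0$, and $B_\beta$ is parallel because $a(\beta)$ preserves the connection.
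\end{proof}

\section{Transverse index theory}\label{s:index}

\subsection{Dirac systems}
A \emph{Dirac system} consists of a complete Riemannian $K$-manifold $W$, an equivariant Hermitian vector bundle $E$, an equivariant Hermitian line bundle $L$, and a bounded equivariant real bundle map $\rho\colon E\to TW$ whose image spans $TW$ together with the orbit directions. Proposition \ref{p:molino} provides an example, with $E=W\times\bC^n$.

Let $S=\bigwedge_\bC E\otimes L$, with Clifford action $c(y)=y\wedge{}-\iota(y)$. Choose invariant Hermitian connections. We only differentiate along $\rho$: thus $\nabla_y$ means $\nabla_{\rho(y)}$, and $\nabla s$ and $d\chi$ take values in $E^*$. For a real endomorphism $A$ of $E$, let $\|A\|_1$ be the sum of its singular values, and put $c(A)=\sum c(y_j)c(Ay_j)$, where $y_j$ is a real orthonormal frame. The singular value decomposition shows that $\|c(A)\|\le\|A\|_1$.

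Let $D$ be an odd, symmetric, invariant operator that differs from $\sum c(y_j)\nabla_{y_j}$ by a bundle endomorphism. For an invariant section $v$ of $E$ and an invariant function $\tau\ge1$, put
\[ D_\tau=D-i\tau c(v). \]
All operators act on \emph{invariant} sections. By Chernoff's theorem \cite{Che}, a symmetric first order operator with bounded symbol on a complete manifold is essentially self-adjoint, and this applies to $D_\tau$. The index of $D_\tau$ means that of its even-to-odd part.

Below, $C$ denotes a continuous function independent of $s$ and $\tau$. On invariant sections, differentiation along the orbits has order zero, so every first order operator is bounded pointwise by $C(|\nabla s|+|s|)$. Since $D^2-\nabla^*\nabla$ has order one, for every continuous function $\gamma<1$ we have
\begin{equation}\label{e:garding}
\|Ds\|^2\ge\int\gamma|\nabla s|^2-C|s|^2
\end{equation}
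for compactly supported $s$. By Rellich's lemma, compactly supported endomorphisms are therefore compact relative to $D_\tau$. If $\chi_j$ are invariant functions with $\sum\chi_j^2=1$, then
\begin{equation}\label{e:IMS}
\|D_\tau s\|^2=\sum_j\|D_\tau\chi_js\|^2-\int\sum_j|d\chi_j|^2|s|^2 .
\end{equation}
Consequently $D_\tau$ is Fredholm if $\|D_\tau s\|\ge\|s\|$ for all $s$ supported outside some compact set. Its index is unchanged when the data are deformed inside a compact set, since by \eqref{e:garding} such a deformation is norm continuous on a fixed domain. If $W$ is compact, this index is also the index on smooth invariant sections of any operator with the symbol of $D$, by transverse ellipticity \cite{Ati}.

\subsection{An estimate for the deformed operator}
Call $\tau$ \emph{admissible} if $|d\tau|\le\tau^{5/4}$. There are admissible functions above any given continuous function. Indeed, take $\tau=h^{-4}$, where $h>0$ is a combination of an invariant partition of unity with coefficients so small that $h$ is small and $|dh|\le\frac14$.

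\begin{definition}\label{d:acyclic}
The section $v$ is \emph{acyclic} on an invariant open set $\Omega$ if over $\Omega$ there are a section $u$ of $E$ and an endomorphism $\cM$ of $S$ such that:
\begin{enumerate}
\item[(i)] $|u|\le\frac12|v|$, $u$ vanishes near the zeros of $v$, and $\nabla_{v-u}s=\cM s$ for all invariant $s$;
\item[(ii)] at each zero of $v$, with $A=\nabla v$, the Hermitian endomorphism $\|A\|_1+\re(2i\cM-ic(A))$ is positive definite.
\end{enumerate}
\end{definition}

The conditions are convex in $(u,\cM)$, so acyclicity is a local property. An endomorphism $\cM$ as in (i) exists whenever $\rho(v-u)$ is generated by a smooth map $\Omega\to\fk$.

\begin{lemma}\label{l:coercive}
If $v$ is acyclic on $\Omega$, there is a continuous function $\tau_0$ on $\Omega$ such that
\[ \|D_\tau s\|^2\ge\int\tau^{1/2}|s|^2 \]
whenever $s$ has compact support in $\Omega$ and $\tau$ is admissible with $\tau\ge\tau_0$ on $\supp s$.
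\end{lemma}
\begin{proof}
Recall that $\|A\|_1$ is the maximum of $\tr(IA)$ over $\|I\|\le1$. By (ii) and a partition of unity, there is an endomorphism $I$ of $E$, with $\|I\|<1$ and with support disjoint from that of $u$, such that the least eigenvalue $h$ of
\[ \tr(IA)+\re(2i\cM-ic(A)) \]
is positive at the zeros of $v$. Choose a continuous $\gamma$ with $\max(\|I\|,\frac12)\le\gamma<1$.

Write $O(f)$ for a term bounded by $Cf$. On invariant sections,
\[ \{D,-i\tau c(v)\}=\tau\big(2i\cM-ic(A)\big)+2i\tau\nabla_u+O\big((\tau+|d\tau|)|v|\big). \]
The vector field $X=\rho(\tau Iv)$ has divergence $\tau\tr(IA)+O((\tau+|d\tau|)|v|)$, and
\[ \int\operatorname{div}(X)|s|^2=-2\re\int\pair{\nabla_{\tau Iv}s}{s}. \]
Since $I$ and $u$ have disjoint supports, we have pointwise
\[ 2|\pair{\nabla_{\tau Iv}s}{s}|+2\tau|\pair{\nabla_us}{s}|\le\gamma\big(|\nabla s|^2+\tau^2|v|^2|s|^2\big). \]
Expand $\|D_\tau s\|^2$ and use these three formulas together with \eqref{e:garding}. The result is
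\[ \|D_\tau s\|^2\ge\int\Big((1-\gamma)\tau^2|v|^2+\tau h-C\tau^{5/4}|v|-C\Big)|s|^2. \]
The bracket is at least $\frac12(1-\gamma)\tau^2|v|^2+\tau h-C\tau^{1/2}$, for a new $C$. Every point of $\Omega$ has a neighborhood on which $h$ or $|v|$ has a positive lower bound. On such a neighborhood the bracket exceeds $\tau^{1/2}$ for large $\tau$.
\end{proof}

\subsection{Excision}
The next lemma is a form of the usual relative index argument, cf.\ \cite{Bun}.

\begin{lemma}\label{l:excision}
Let $D_1,D_2$ be operators of the form $D_\tau$ on two Dirac systems, which are identified over an invariant open set $\cU$. Let $\psi\in C_c^\infty(\cU)$ be real and invariant. If $D_j^2+\psi^2-|d\psi|\ge1$ for $j=1,2$, then $D_1$ and $D_2$ are Fredholm and have the same index.
\end{lemma}
\begin{proof}
Let $\mathcal D=D_1\oplus(-D_2)$, with the grading of the second summand reversed, and let $\Psi(s_1,s_2)=(\psi s_2,\psi s_1)$. Then $\Psi$ is odd, symmetric and relatively compact. The anticommutator $\{\mathcal D,\Psi\}$ is an endomorphism of pointwise norm $|d\psi|$, so $(\mathcal D+\Psi)^2\ge1$. Hence $\mathcal D$ is Fredholm of index zero.
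\end{proof}

\section{Localization}\label{s:loc}

\subsection{Taming maps}
A \emph{taming map} is an invariant section $\phi$ of $\g_M$. By Proposition \ref{p:molino}(c), $v=a(\phi)$ satisfies condition (i) of Definition \ref{d:acyclic} with $u=0$ and $\cM=\nabla_{a(\phi)}-\cL_\phi$. Here $\cL_\phi$ is defined pointwise, by linearity in $\phi$.

\begin{lemma}\label{l:pointwise}
Let $x$ be a zero of $v=a(\phi)$ and let $\beta=\phi(x)$. Then at $x$
\[ \|A\|_1+\re(2i\cM-ic(A))\ge2\big(2\pi\mu^\beta(x)+e_x(\beta)\big). \]
\end{lemma}
\begin{proof}
Put $B=B_\beta$ and $V=a(\g)_x\subset N_x$. The derivation of $\bigwedge N_x$ induced by $B$ is $\frac14c(B)+\frac12\tr_\bC B$, as one checks for $n=1$. With \eqref{e:Kostant} this gives
\[ 2i\cM-ic(A)=-ic(A-\tfrac12B)-\sum b_j+4\pi\mu^\beta . \]
The Hermitian part only involves the skew part of $A-\frac12B$, which equals $\frac12(A-(A-B)^t)$. So the left side of the asserted inequality is at least
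\begin{equation}\label{e:lower}
\tfrac12\big(\|A\|_1-\|A-B\|_1\big)-\sum b_j+4\pi\mu^\beta .
\end{equation}

We have $A=B+a\circ\nabla\phi$, so $A-B$ takes values in $V$. Since $v$ is invariant and vanishes at $x$, the map $A$ vanishes on $V$ and commutes with $B$. Decompose $N_x$ into the orthogonal subspaces $N_b=\ker(B^2+b^2)$, $b\ge0$. These are preserved by $A$, and $V$ is the sum of the $V_b=V\cap N_b$. On $N_0$ we have $A=A-B$. For $b>0$, relative to $N_b=V_b\oplus V_b^\perp$,
\[ B^{-1}A=\begin{pmatrix}0&X\\0&1\end{pmatrix},\qquad B^{-1}(A-B)=\begin{pmatrix}-1&X\\0&0\end{pmatrix} \]
for some $X$. These two matrices have trace norms $\tr\sqrt{1+X^tX}$ and $\tr\sqrt{1+XX^t}$. The difference is $\dim V_b^\perp-\dim V_b$, whatever $X$ may be. As $B/b$ is orthogonal on $N_b$, summing over $b$ gives
\[ \|A\|_1-\|A-B\|_1=\|B\|_1-2\|B|_V\|_1 . \]
Now $\|B\|_1=2\sum|b_j|$. Also $\|B|_V\|_1\le2\nu(\beta)$, because $B|_V$ is a quotient of $-\ad\beta$. Substitute in \eqref{e:lower}.
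\end{proof}

We call a zero $x$ of $a(\phi)$ \emph{positive} if
\begin{equation}\label{e:positive}
2\pi\mu^\beta(x)+e_x(\beta)>0,\qquad\beta=\phi(x).
\end{equation}
Thus $a(\phi)$ is acyclic on any invariant open set in which all its zeros are positive. The proof of Lemma \ref{l:pointwise} does not use $\omega$. It applies to any invariant Hermitian structure on the normal bundle and any equivariant line bundle, with $\mu$ defined by \eqref{e:Kostant}.

\subsection{Amenable Lie algebras}
Let $\fr$ be the radical of $\g$, and put $\fn=[\g,\fr]$ and $\fq=\g/\fn$. The ideal $\fn$ annihilates every finite dimensional simple $\g$-module, and $\fq$ is reductive \cite[\S\S5--6]{Bou}. Hence $\ad\xi$ is nilpotent for $\xi\in\fn$, and $\nu(\xi)$ depends only on the image $\bar\xi\in\fq$.

Suppose that $\g$ is amenable. Then $\fq$ is a compact Lie algebra. Choose an invariant metric on $\g_M$ whose restriction to $\fn^\perp\simeq\fq$ is $\ad$-invariant in each fibre. For example, use minus the Killing form on $[\fq,\fq]$ and any invariant metric on the centre of $\fq$. Write the dual of $\mu$ as $\phi_\fn+\phi_\fq$, with values in $\fn\oplus\fn^\perp$. For an invariant function $t>0$ put
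\begin{equation}\label{e:phi}
\phi=\phi_\fn+t\phi_\fq,\qquad\text{so that}\qquad\pair\mu\phi=|\phi_\fn|^2+t|\phi_\fq|^2 .
\end{equation}
This is the dual of $\mu$ for a metric stretched along $\fn^\perp$.

\begin{proposition}\label{p:adapted}
There is a continuous function $t_0>0$ on $W$ such that, for $t\le t_0$, every zero of $a(\phi)$ outside $M_0$ is positive. If $\fn=0$, no restriction on $t$ is needed.
\end{proposition}
\begin{proof}
Let $Z$ be the zero set of $\phi_\fn$. We first show that
\begin{equation}\label{e:claim1}
e_x(\beta)\ge0\qquad\text{if }x\in Z,\ \beta\in\g^x\text{ and }\bar\beta=\bar\phi_\fq(x).
\end{equation}
Under these assumptions $\mu^\eta(x)=\pair{\bar\beta}{\bar\eta}$ for all $\eta$. If $\xi\in\g^x$, then \eqref{e:moment} gives $\pair{[\bar\beta,\bar\xi]}{\bar\eta}=0$ for all $\eta$, so $[\beta,\xi]\in\fn\cap\g^x$. Elements of $\fn\cap\g^x$ are central, since their adjoint action is both nilpotent and skew. Thus $(\ad\beta)^2\xi=0$, and so $[\beta,\xi]=0$. In the notation of Lemma \ref{l:pointwise}, it follows that $2\nu(\beta)=\sum_bb\dim V_b$.

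Consider the quadratic form $Q(y)=\omega(y,By)=g(Jy,By)$ on $N_x$. For $y=a(\xi)$ we have $By=-a([\beta,\xi])$, so
\[ Q(y)=-\mu^{[\xi,[\beta,\xi]]}(x)=-|[\bar\beta,\bar\xi]|^2\le0 . \]
Hence for $b>0$ the space $V_b$ meets $\ker(B-bJ)$ trivially, and $\dim V_b\le2\#\{j:b_j=-b\}$. This gives $\nu(\beta)\le p_x(\beta)$, which is \eqref{e:claim1}.

Next we show that for $x$ in some invariant neighborhood $\mathcal N$ of $Z\setminus M_0$,
\begin{equation}\label{e:claim2}
e_x(\beta)>-2\pi|\phi_\fq(x)|^2\qquad\text{if }\beta\in\g^x\text{ and }\bar\beta=\bar\phi_\fq(x).
\end{equation}
If not, then by Lemma \ref{l:slice} there are counterexamples $(x_k,\beta_k)$ with $x_k\to x_0\in Z\setminus M_0$, $\beta_k\in\g^{x_0}$ and $e_{x_k}(\beta_k)=e_{x_0}(\beta_k)$. The $\beta_k$ may be unbounded. However $\bar\beta_k\to\bar\phi_\fq(x_0)$, so there are $\beta_k'\in\g^{x_0}$ with $\bar\beta_k'=\bar\phi_\fq(x_0)$ and $\beta_k'-\beta_k\to0$. By \eqref{e:claim1} and the Lipschitz property, $\liminf e_{x_0}(\beta_k)\ge0$. Since $\phi_\fq(x_0)\ne0$, this is a contradiction.

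Now let $x\notin M_0$ be a zero of $a(\phi)$, with $\beta=\phi(x)$. Then $\mu^\beta(x)>0$ by \eqref{e:phi}, so $x\notin U_0$. If $x\in\mathcal N$, then \eqref{e:claim2} applied to $\beta/t$ shows that $x$ is positive. The complement of $\mathcal N\cup U_0$ is closed and disjoint from $Z$, and it is empty if $\fn=0$. On it,
\[ 2\pi\mu^\beta+e_x(\beta)\ge2\pi|\phi_\fn|^2-t\,\nu(\phi_\fq), \]
which is positive for small $t$.
\end{proof}

We call the taming maps of Proposition \ref{p:adapted} \emph{adapted}. If $\g_M=M\times\g$ and $\g$ has an invariant inner product, then $\mu$ itself is adapted.

\subsection{Cocompact actions}

\begin{theorem}\label{t:amenable}
If $M$ is cocompact and $M_0$ is non-empty, then $\g$ is amenable.
\end{theorem}
\begin{proof}
Let $\fs=\g/\fr$, with Killing form $(\cdot,\cdot)$. Suppose that this form is not negative definite. On the closed invariant set $Z=\{\mu|_\fr=0\}$ the moment map takes values in $\fs^*\simeq\fs$, and $f=(\mu,\mu)$ is a continuous invariant function on $Z$. Let $\fs^x$ be the image of $\g^x$ in $\fs$. The Killing form is negative definite on $\fs^x$, because $\ad\beta$ is skew for $\beta\in\g^x$ and $\fs$ has no centre.

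We claim that for $x\in Z$, every $\alpha\in(\fs^x)^\perp=\ann(\g^x+\fr)$ is the derivative of $\mu$ along a smooth curve in $Z$ through $x$. Work on a transversal. Let $\fr^x=\fr\cap\g^x$, and let $Y$ be its fixed submanifold near $x$. By \eqref{e:moment}, $\mu|_\fr$ maps $Y$ into the space $\Lambda$ of $\fr^x$-invariant functionals on $\fr$ that vanish on $\fr^x$. The linear maps
\[ d\mu\colon N_x\to\ann(\g^x)\subset\g^*,\qquad d(\mu|_\fr)\colon N_x\to\ann(\fr^x)\subset\fr^* \]
are surjective and $\fr^x$-equivariant. As $N_x$ is a unitary $\fr^x$-module, they remain surjective on invariants, and the invariants of $N_x$ are $T_xY$. The second surjection shows that $\mu|_\fr\colon Y\to\Lambda$ is a submersion at $x$, so $Y\cap Z$ is a submanifold near $x$. The functional $\alpha$ is $\fr$-invariant, so by the first surjection $\alpha=d\mu(y)$ with $y\in T_xY$. Since $\alpha|_\fr=0$, the vector $y$ is tangent to $Y\cap Z$. This proves the claim.

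Take $x\in M_0$. There is $\alpha\in(\fs^x)^\perp$ with $(\alpha,\alpha)>0$, and $f$ takes positive values along the corresponding curve. By cocompactness, $f$ attains a positive maximum at some $x\in Z$. At this point the claim gives $(\mu(x),\alpha)=0$ for all $\alpha\in(\fs^x)^\perp$. Hence $\mu(x)\in\fs^x$ and $f(x)\le0$, a contradiction.
\end{proof}

\section{Quantization commutes with reduction}\label{s:qr}

\subsection{Quantization}\label{s:quant}
If $M$ is cocompact, $RR(M,\f,L)^\g$ denotes the index of the transverse Spin$_c$ Dirac operator on smooth invariant sections of $\bigwedge N^{*0,1}\otimes L\simeq\bigwedge_\bC N\otimes L$. By Proposition \ref{p:molino}, it equals the index of $D_\tau$ on $W$ for any $v$ and $\tau$. In the setting of \cite{LLSS} the Lie algebra acts on basic sections through a compact group, so this is the invariant part of the equivariant index defined there.

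Now suppose only that $\g$ is amenable and $M_0$ is cocompact. Let $\phi$ be adapted and $v=a(\phi)$, and fix an invariant open neighborhood $U_1\Subset U_0$ of $W_0$ in $W$. By Proposition \ref{p:adapted} and Lemmas \ref{l:pointwise} and \ref{l:coercive}, there is a proper function $\tau_0\ge1$ on $W$ such that, for all admissible $\tau\ge\tau_0$,
\begin{equation}\label{e:outside}
\|D_\tau s\|^2\ge\int\tau^{1/2}|s|^2\qquad\text{if }\supp s\cap U_1=\emptyset .
\end{equation}
Thus $D_\tau$ is Fredholm, and we define $RR(M,\f,L)^\g=\ind D_\tau$. The two definitions agree when both apply. Independence of the choices will follow from Theorem \ref{t:qr}.

\subsection{The reduced space}\label{s:red}
Suppose that $M_0$ is cocompact. If $0$ is a regular value, then $\g^x=0$ along $M_0$, and $\f_0$ is the null foliation of $\omega|_{M_0}$ \cite[Appendix B]{LLSS}. Its normal bundle is the Hermitian orthogonal complement $E_0$ of $V\oplus JV$, where $V=a(\g)$. As in \cite{LLSS}, $RR(M_0,\f_0,L_0)$ is the index of the transverse Dirac operator of $M_0$ twisted by $L_0=L|_{M_0}$. This is the index of the compact Dirac system $(W_0,E_0,L,\rho)$.

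For singular values we use a variant of the shift desingularization of \cite{MS}; see \cite{Tel} for the use of flag varieties for the same purpose. A shift inside $\g^*$ is not available in our generality, so we shift on a flag bundle.

Let $F$ be the product of three copies of the manifold of complete flags in $\bC^n\oplus\bC$, and let $M'=P\times_KF$. The foliation and the action lift to $M'$. The connection splits the normal bundle as $N\oplus TF$, which gives it an invariant complex structure $J'$. Invariant objects on $M'$ are $K$-invariant objects on $W'=W\times F$.

Let $\ell_1,\dots,\ell_{3n+3}$ be the successive quotients of the tautological flags, with the connections induced from $N\oplus\bC$. Let $\omega_j$ be their Chern forms and $\mu_j$ their moment maps, defined by \eqref{e:Kostant}. For $\lambda\in\bR^{3n+3}$ put
\[ \omega_\lambda=\omega+\sum\lambda_j\omega_j,\qquad\mu_\lambda=\mu+\sum\lambda_j\mu_j . \]
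These satisfy \eqref{e:moment}. We have $\det TF=\bigotimes\ell_j^{\kappa_j}$, where $\kappa$ consists of three copies of $(-n,-n+2,\dots,n)$. Call $\lambda$ \emph{small} if $\lambda=\epsilon\kappa'$ with $\sum|\kappa_j'-\kappa_j|<1$ and $\epsilon>0$ sufficiently small. Fix an invariant open neighborhood $U\Subset U_0$ of $W_0$.

\begin{lemma}\label{l:flag}
The following hold over $U$ for small $\lambda$.
\begin{enumerate}
\item[(a)] The form $\omega_\lambda$ tames $J'$. The zero set $W_\lambda\subset U\times F$ of $\mu_\lambda$ is compact, and it lies over any given neighborhood of $W_0$ once $\epsilon$ is small enough.
\item[(b)] For almost all such $\lambda$, $0$ is a regular value of $\mu_\lambda$.
\item[(c)] If $\beta\in\g^{x'}$ and $\mu_\lambda^\beta(x')>0$, then $\mu^\beta(x')=0$ and $e_{x'}(\beta)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The entries of $\kappa'$ increase by at least $1$ at each step in each block, so $\sum\kappa_j'\omega_j$ is uniformly positive on the fibres. The form $\omega$ is positive on $N$ and $\ol U$ is compact, so the first claim follows. The others hold because $\mu_\lambda\to\mu$ uniformly over $\ol U$.

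Let $x'$ lie over $x$ and let $\beta\in\g^{x'}\subset\g^x$. Then $\mu^\beta(x')=0$ by Lemma \ref{l:slice}. Let $ib_1,\dots,ib_n$ be the eigenvalues of $B_\beta$ on $N_x$, and put $b_0=0$. In each block, the numbers $2\pi\mu_j^\beta(x')$ are a permutation of $-b_0,\dots,-b_n$.

(b) By Sard's theorem it suffices to show that $(x',\lambda)\mapsto\mu_\lambda(x')$ is transverse to zero. Suppose that $\beta$ annihilates the image of the derivative. Then $\beta\in\g^{x'}$ because $\omega_\lambda$ is non-degenerate, and $\mu_j^\beta(x')=0$ for all $j$. So $B_\beta=0$ and $\mu^\beta(x)=0$, whence $\beta=0$.

(c) Put $\sigma=\sum_{0\le i<j\le n}|b_i-b_j|$. Since $\g$ embeds in $N_x\oplus\mathfrak u(N_x)\oplus\bR$, we have $\nu(\beta)\le\sigma$. Also $2\pi|\mu_j^\beta|\le\sigma$. Let $p_F$ be the contribution of $TF$ to $p_{x'}(\beta)$. The absolute values of the eigenvalues of $\beta$ on $TF$ add up to $3\sigma$, so Kostant's formula for $\det TF$ reads
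\[ 2\pi\sum\kappa_j\mu_j^\beta=2p_F-3\sigma . \]
The hypothesis says that $\sum\kappa_j'\mu_j^\beta>0$. Hence $2p_F-3\sigma>-\sigma$, and $p_{x'}(\beta)\ge p_F>\sigma\ge\nu(\beta)$.
\end{proof}

For $\lambda$ as in (b), let $M_\lambda\subset M'$ correspond to $W_\lambda$. It is a regular symplectic quotient for $\omega_\lambda$, with null foliation $\f_\lambda$, and it carries the pullback of $L$. Using any invariant complex structure compatible with $\omega_\lambda$, we set
\begin{equation}\label{e:singular}
RR(M_0,\f_0,L_0)=RR(M_\lambda,\f_\lambda,L).
\end{equation}
This number depends only on an arbitrarily small invariant neighborhood of $M_0$. It is zero if $M_0$ is empty.

\subsection{The $[Q,R]=0$ theorem}

\begin{theorem}\label{t:qr}
Suppose that $\g$ is amenable and $M_0$ is cocompact. Then
\[ RR(M,\f,L)^\g=RR(M_\lambda,\f_\lambda,L) \]
for every small $\lambda$ such that $0$ is a regular value of $\mu_\lambda$. If $0$ is a regular value of $\mu$, the same identity holds with $M_0$ in place of $M_\lambda$.
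\end{theorem}

In particular \eqref{e:singular} is independent of $\lambda$, and it agrees with the usual definition at a regular value. For a compact group acting on a compact manifold with trivial foliation, it agrees with the number defined in \cite{MS}, since both equal the invariant index. Theorem \ref{t:intro} follows from Theorems \ref{t:qr} and \ref{t:amenable}.

\begin{proof}
The two statements have the same proof; for the second take $F$ to be a point and $\lambda=0$. If $M_0$ is empty, we may take $U_1=\emptyset$, and $D_\tau$ is invertible by \eqref{e:outside}.

Otherwise choose invariant open sets $U_1\Subset U_2\Subset U\Subset U_0$. On $\ol U\setminus U_1$ we have $\pair\mu\phi>0$, hence $v\ne0$ by Lemma \ref{l:slice}. We take $\lambda$ so small that $\pair{\mu_\lambda}\phi>0$ over this set. Choose invariant functions $\chi_1,\chi_2$ on $W$ with $\chi_1^2+\chi_2^2=1$, $\supp\chi_1\subset U$ and $\supp\chi_2\cap\ol{U_2}=\emptyset$.

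Let $T$ be a large constant, to be fixed last. Replacing $\tau$ by a smoothing of $\max(\tau,T)$ preserves admissibility, and it changes $D_\tau$ only on a compact set. So we may assume that $\tau\ge T$ everywhere and $\tau=T$ on $U$.

\emph{Step 1: passing to the flag bundle.}
Let $D_F$ be the Dolbeault--Dirac operator of $F$ for an invariant K\"ahler metric. Its kernel consists of the constants; let $\delta>0$ be the least non-zero eigenvalue of $D_F^2$. On $W'$ consider
\[ D'=D_\tau\mathbin{\hat\otimes}1+1\mathbin{\hat\otimes}RD_F . \]
This operator belongs to the Dirac system $E'=E\oplus TF$, with the lengths on $F$ divided by $R$, and to the section $(v,0)$. It equals $D_\tau$ on sections with values in $\ker D_F$. On the orthogonal complement its square is at least $R^2\delta$. Therefore $\ind D'=\ind D_\tau$, and by \eqref{e:outside},
\begin{equation}\label{e:outside2}
\|D's\|^2\ge\min(T^{1/2},R^2\delta)\|s\|^2\qquad\text{for $s$ supported over }W\setminus\ol{U_2}.
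\end{equation}
On $M'$ the taming map $\phi$ generates a section $(v,v_F)$. Fix $R$ so large that
\begin{equation}\label{e:R}
R^2\delta\ge1+|d\chi_1|^2+|d\chi_2|^2,\qquad|v_F|\le\tfrac12|v|\ \text{ over }\ol U\setminus U_1 .
\end{equation}
In the next two steps we deform $D'$ over a compact subset of $U_2$. This affects neither its index nor \eqref{e:outside2}.

\emph{Step 2: a new taming map.}
The action is free near $W_\lambda$. The complex structures tamed by a symplectic form are equivariantly contractible, by the Cayley transform. So we may deform the Hermitian structure of $E'$, inside the region where the action is free, until it is compatible with $\omega_\lambda$ near $W_\lambda$. We again write $g,J$ for the new structure.

Near $W_\lambda$, let $\phi'$ be the dual of $\mu_\lambda$ for the metric $|a(\xi)|$ on $\g$. Using a partition of unity, extend $\phi'$ to a taming map over $U$, equal to $\phi$ near $(U\setminus U_1)\times F$, with $\pair{\mu_\lambda}{\phi'}>0$ off $W_\lambda$. Let $\theta\colon W\to[0,1]$ be an invariant cutoff, supported in $U_2$ and equal to $1$ near $\ol{U_1}$. Replace $(v,0)$ by the section $v'$ which is $a(\phi')$ over $U_1$ and $(v,\theta v_F)$ elsewhere.

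The section $v'$ is acyclic on $\Omega=(U\times F)\setminus W_\lambda$. Over $U\setminus U_1$ it has no zeros, and by \eqref{e:R} we may take $u=(0,(\theta-1)v_F)$. Over $U_1$, its zeros in $\Omega$ lie where the Hermitian structure was not changed, and they are positive by Lemma \ref{l:flag}(c). (If $F$ is a point there are no such zeros, by Lemma \ref{l:slice}.)

\emph{Step 3: the local model.}
Along $W_\lambda$ we have $E'=E_0\oplus V\oplus JV$, where $V=a(\g)$ and $E_0\oplus V=\ker d\mu_\lambda$. Choose an invariant retraction of a neighborhood onto $W_\lambda$ whose fibres are tangent to $\rho(JV)$. Identify $E'$ and $L$ unitarily with the pullbacks of their restrictions, and let $z$ be the $V$-component of $v'$. Near $W_\lambda$ we have $g(v',a(\eta))=\mu_\lambda^\eta$. Along $W_\lambda$ we have $d\mu_\lambda^\eta(Jy)=-g(y,a(\eta))$ for $y\in V$. Hence $z$ identifies a neighborhood of $W_\lambda$ with a neighborhood of the zero section of $V$, and
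\[ dz(\rho(Jy))=-y\ \text{ along }W_\lambda,\qquad v'=z+O(|z|^2). \]

Choose an invariant metric connection on $V$, and define a Dirac system on its total space as follows. The map $\rho^\circ$ is the horizontal lift of $\rho$ on $E_0$, is zero on $V$, and sends $Jy$ to $-\partial_y$. For the section $z$, the deformed operator can be taken to be
\[ D^\circ=D_0\mathbin{\hat\otimes}1+1\mathbin{\hat\otimes}D^V,\qquad D^V=-i(d_T-d_T^*). \]
Here $D_0$ is the horizontal lift of the operator of the system $(W_\lambda,E_0,L,\rho)$, and $d_T=d+Tz\wedge{}$ is Witten's differential on the fibres. The two summands anticommute. The square of $D^V$ is a harmonic oscillator with a spectral gap. Its kernel is spanned by $e^{-T|z|^2/2}$, which is even, invariant and parallel. Therefore
\begin{equation}\label{e:model}
\ind D^\circ=RR(M_\lambda,\f_\lambda,L),\qquad(D^\circ)^2\ge T^2|z|^2-T\operatorname{rank}V .
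\end{equation}

Along $W_\lambda$ the maps $\rho$ and $\rho^\circ$ agree modulo orbit directions. So on a small neighborhood of $W_\lambda$, convex combinations of them still define Dirac systems. Use a cutoff supported in this neighborhood to interpolate from $(\rho,v')$ to $(\rho^\circ,z)$, and call the result $(\rho'',v'')$.

The vector field $\rho(v')$ is generated by a map to $\fk$, while $\rho^\circ(z)=0$ and $v'-z=O(|z|^2)$. Hence $\rho''(v'')$ is generated by a map to $\fk$ up to an error $O(|z|^2)$, supported where the cutoff is, with a constant independent of the cutoff. Applying a right inverse of $E'\oplus\fk\to TW'$ to the error gives a section $u=O(|z|^2)$ as in Definition \ref{d:acyclic}. If the neighborhood is small enough, then $v''\ne0$ there off $W_\lambda$ and $|u|\le\frac12|v''|$. So $v''$ is acyclic on $\Omega$.

After adjusting the density and the terms of order zero, $D'$ coincides with $D^\circ$ on an invariant neighborhood $\cU\subset U_1\times F$ of $W_\lambda$. None of these deformations depends on $T$.

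\emph{Step 4: excision.}
Write $\chi_1^2=\chi_0^2+\tilde\chi_1^2$ with smooth invariant functions, where $\chi_0\in C^\infty_c(\cU)$ equals $1$ near $W_\lambda$. Then $\tilde\chi_1$ has compact support in $\Omega$. For large $T$, Lemma \ref{l:coercive}, \eqref{e:outside2} and \eqref{e:IMS} give
\[ (D')^2\ge T^{1/2}\tilde\chi_1^2+\min(T^{1/2},R^2\delta)\chi_2^2-|d\chi_0|^2-|d\tilde\chi_1|^2-|d\chi_2|^2 . \]
By \eqref{e:model}, the same holds for $D^\circ$, with $\chi_2=0$ and with $\tilde\chi_1$ extended by $1$ outside $\cU$.

Choose an invariant $\psi\in C_c^\infty(\cU)$ that equals a constant $m$ near $\supp\chi_0$, where $m^2\ge1+|d\chi_0|^2+|d\tilde\chi_1|^2$ on $\cU$. Finally take $T^{1/2}\ge\max(1+|d\psi|,R^2\delta)$. The hypothesis of Lemma \ref{l:excision} now holds for both operators. On $\supp\chi_0$ it holds by the choice of $m$, on the rest of $\cU$ by the choice of $T$, and outside $\cU$ by \eqref{e:R}. Hence $\ind D_\tau=\ind D'=\ind D^\circ$, and \eqref{e:model} completes the proof.
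\end{proof}

\begin{remark}\label{r:powers}
Replacing $L$ by $L^k$, $k\ge1$, affects the proof only by multiplying the non-negative term $\mu^\beta$ in \eqref{e:positive} by $k$. So Theorem \ref{t:qr} holds for all $L^k$ with the same space $M_\lambda$.

If $M$ is cocompact and $M_0$ is empty, let $\phi$ be the dual of $\mu$ for any invariant metric. For large $k$ we have $2\pi k|\mu|^2>\nu(\phi)$, so all zeros are positive. Thus $RR(M,\f,L^k)^\g=0$ for large $k$, whatever $\g$ may be.
\end{remark}

\section{Examples}\label{s:ex}

\subsection{Proper actions}
Let a Lie group $G$, with at most countably many components, act properly and cocompactly on a connected symplectic manifold $X$, with moment map $\mu$ and equivariant prequantum line bundle $L$. Let $RR(X,L)^G$ be the index of the Spin$_c$ Dirac operator on invariant sections. This is the invariant index of \cite{MZ}. For unimodular $G$ it is the left side of the conjecture of Hochs and Landsman \cite[Conjecture 1.1]{HL}, by Bunke's appendix to \cite{MZ}.

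\begin{corollary}\label{c:HL}
Suppose that $0$ is a regular value of $\mu$. If $\mu^{-1}(0)$ is non-empty, or if the Lie algebra of $G$ is amenable, then
\[ RR(X,L)^G=RR\big(\mu^{-1}(0)/G,L_0\big). \]
\end{corollary}
\begin{proof}
Choose a countable free group $\Gamma$ and a homomorphism $\Gamma\to G$ whose image meets every component. Let $Y$ be a complete surface with fundamental group $\Gamma$, and form the suspension $M=\widetilde Y\times_\Gamma X$. Invariant metrics on $X$ are complete, so $M$ is a complete Riemannian foliation. It has a cocompact action of the flat bundle associated to the adjoint representation. Invariant sections over $M$ and $M_0$ are $G$-invariant sections over $X$ and $\mu^{-1}(0)$. Now apply Theorem \ref{t:intro}.
\end{proof}

The same argument applies to singular values, with the definition \eqref{e:singular}.

\begin{example}\label{ex:H}
Let $G=PSL_2(\bR)$ act on the hyperbolic plane $X$. The canonical bundle $L=T^{*1,0}X$ prequantizes a positive multiple of the area form. The stabilizer of a point acts non-trivially on the fibre of $L$. Hence $\mu$ has no zeros, and $L$ has no invariant sections. The odd part $T^{*0,1}X\otimes L$ of the spinor bundle has a one-dimensional space of invariant sections. Therefore
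\[ RR(X,L)^G=-1,\qquad RR\big(\mu^{-1}(0)/G,L_0\big)=0 . \]
So the conjecture of \cite{HL}, which allows an empty reduced space, is false as stated.
\end{example}

\subsection{Reduction along the leaf closures}
Suppose that $M/\ol\f$ is compact, and that no action is given. The centralizer sheaf of $(P,\f_P)$ is the sheaf of transverse vector fields that commute with all global ones. It is locally constant, and its orbits are the leaf closures \cite[Chapter 4]{Mol}. Its sections commute with the frame used in Proposition \ref{p:molino}, so they are lifts of transverse Killing fields preserving $J$ and $\nabla^L$.

We thus obtain a canonical cocompact action of a flat bundle of Lie algebras $\fc_M$, with a moment map $\Phi$ defined by \eqref{e:Kostant}. The fibre $\fc$ is the structural Lie algebra of $\f$, or a central extension of it by $\bR$. By continuity, every basic section is $\fc$-invariant. So $RR(M,\f,L)^\fc$ is the basic Riemann--Roch number $RR(M,\f,L)$.

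\begin{corollary}\label{c:orb}
Suppose that $\Phi^{-1}(0)$ is non-empty or that $\fc$ is amenable. Then the leaf space $X=M_\lambda/\f_\lambda$ is a compact symplectic orbifold, possibly empty, and
\[ RR(M,\f,L^k)=RR(X,L^k)\qquad\text{for all }k\ge1 . \]
In particular $RR(M,\f,L^k)$ is a quasi-polynomial in $k\ge1$. If $0$ is a regular value of $\Phi$, one may take $X=\Phi^{-1}(0)/\ol\f$. In the remaining case, where $\Phi^{-1}(0)$ is empty and $\fc$ is not amenable, $RR(M,\f,L^k)=0$ for large $k$.
\end{corollary}
\begin{proof}
For this action $\fc_W$ is the whole kernel of $\bC^n\oplus\fk\to TW$. Hence the stabilizers in $\fk$ of points of $W'$ are the stabilizers in $\fc$ of the corresponding points of $M'$, and these vanish along $W_\lambda$. So $X=W_\lambda/K$ is an orbifold with tangent bundle $E_0$, and the transverse Dirac operator of $M_\lambda$ is the Dirac operator of $X$. Apply Theorems \ref{t:amenable} and \ref{t:qr} and Remark \ref{r:powers}. Quasi-polynomiality follows from Kawasaki's index formula \cite{Kaw}.
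\end{proof}

The hypothesis is needed. Suspending Example \ref{ex:H} by a dense subgroup of $PSL_2(\bR)$ gives a foliation with dense leaves, with $\Phi^{-1}(0)$ empty and $RR(M,\f,L)=-1$.

The problem of computing basic indices was posed by El Kacimi \cite{ElK}. For general transverse Dirac operators, Gorokhovsky and Lott \cite{GL} gave a local formula when the centralizer sheaf is abelian and trivial and the isotropy groups are connected. Br\"uning, Kamber and Richardson \cite{BKR} gave a formula involving eta invariants. Corollary \ref{c:orb} is special to prequantum line bundles, but it allows non-abelian centralizer sheaves with monodromy, and Kawasaki's formula on $X$ has no eta terms.

\begin{thebibliography}{99}
\bibitem{Ati} M.~F. Atiyah, \emph{Elliptic operators and compact groups}, Lecture Notes in Math. 401, Springer, 1974.
\bibitem{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitre I, Hermann.
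\bibitem{Bra} M.~Braverman, \emph{Index theorem for equivariant Dirac operators on noncompact manifolds}, K-Theory 27 (2002).
\bibitem{BKR} J.~Br\"uning, F.~W. Kamber and K.~Richardson, \emph{Index theory for basic Dirac operators on Riemannian foliations}, arXiv:1008.1757.
\bibitem{Bun} U.~Bunke, \emph{A K-theoretic relative index theorem and Callias-type Dirac operators}, Math. Ann. 303 (1995).
\bibitem{Che} P.~R. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. 12 (1973).
\bibitem{ElK} A.~El Kacimi-Alaoui, \emph{Op\'erateurs transversalement elliptiques sur un feuilletage riemannien et applications}, Compositio Math. 73 (1990).
\bibitem{GL} A.~Gorokhovsky and J.~Lott, \emph{The index of a transverse Dirac-type operator: the case of abelian Molino sheaf}, arXiv:1005.0161.
\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Geometric quantization and multiplicities of group representations}, Invent. Math. 67 (1982).
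\bibitem{HL} P.~Hochs and N.~P. Landsman, \emph{The Guillemin--Sternberg conjecture for noncompact groups and spaces}, J. K-Theory 1 (2008), arXiv:math-ph/0512022.
\bibitem{HM} P.~Hochs and V.~Mathai, \emph{Geometric quantization and families of inner products}, Adv. Math. 282 (2015), arXiv:1309.6760.
\bibitem{HS} P.~Hochs and Y.~Song, \emph{On the Vergne conjecture}, arXiv:1509.02425.
\bibitem{Kaw} T.~Kawasaki, \emph{The index of elliptic operators over V-manifolds}, Nagoya Math. J. 84 (1981).
\bibitem{LLSS} Y.~Lin, Y.~Loizides, R.~Sjamaar and Y.~Song, \emph{Riemannian foliations and geometric quantization}, arXiv:2209.13766.
\bibitem{MaZ} X.~Ma and W.~Zhang, \emph{Geometric quantization for proper moment maps: the Vergne conjecture}, Acta Math. 212 (2014).
\bibitem{MZ} V.~Mathai and W.~Zhang, \emph{Geometric quantization for proper actions}, with an appendix by U.~Bunke, Adv. Math. 225 (2010), arXiv:0806.3138.
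\bibitem{Mei} E.~Meinrenken, \emph{Symplectic surgery and the Spin$^c$-Dirac operator}, Adv. Math. 134 (1998).
\bibitem{MS} E.~Meinrenken and R.~Sjamaar, \emph{Singular reduction and quantization}, Topology 38 (1999).
\bibitem{MM} I.~Moerdijk and J.~Mr\v cun, \emph{Introduction to foliations and Lie groupoids}, Cambridge University Press, 2003.
\bibitem{Mol} P.~Molino, \emph{Riemannian foliations}, Progr. Math. 73, Birkh\"auser, 1988.
\bibitem{Par} P.-\'E. Paradan, \emph{Localization of the Riemann--Roch character}, J. Funct. Anal. 187 (2001).
\bibitem{Par2} P.-\'E. Paradan, \emph{Formal geometric quantization II}, Pacific J. Math. 253 (2011).
\bibitem{Tel} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).
\bibitem{TZ} Y.~Tian and W.~Zhang, \emph{An analytic proof of the geometric quantization conjecture of Guillemin--Sternberg}, Invent. Math. 132 (1998).
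\end{thebibliography}

\end{document}
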